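\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Linear systems of $\PP^3$ with nine base points]
{Linear systems of $\PP^3$ with nine base points: a proof by counting columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fat points, Laface--Ugaglia Conjecture, quadric surface, theta functions}
\subjclass[2020]{Primary: 14C20. Secondary: 14J70, 14J26}

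\begin{abstract}
Brambilla, Dumitrescu and Postinghel proved the Laface--Ugaglia Conjecture for nine general points of $\PP^3$ of multiplicity at most $8$, using two double degenerations and machine computations. We give a short, self-contained proof that needs no computer. One degeneration, borrowed from the recent proof of Nagata's conjecture, reduces the problem to counting lattice points in columns. The same count recovers their results on homogeneous and quasi-homogeneous systems. It also proves the conjecture for nine points of arbitrary multiplicities $m_i$ in degree $d$ whenever $\sum m_i\le 4d+3$.
\end{abstract}

\maketitle

\section{Introduction}

The interpolation problem asks how many independent hypersurfaces of a given degree have assigned multiplicities at general points. In $\PP^3$ there is a conjectural answer, and nine is the smallest number of points for which it involves a quadric.

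We work over $\CC$. Let $\LL=\LL_{n,d}(m_1,\dots,m_s)$ be the vector space of forms of degree $d$ on $\PP^n$ with multiplicity at least $m_i\ge0$ at general points $p_i$. Exponents denote repeated multiplicities. The \emph{virtual dimension} of $\LL$ is
\[
\vdim(\LL)=\binom{d+n}{n}-\sum_{i=1}^s\binom{m_i+n-1}{n}.
\]
With the notation $a^+=\max(a,0)$, one always has $\dim(\LL)\ge\vdim(\LL)^+$. The system is \emph{non-special} if equality holds, and \emph{empty} if $\dim(\LL)=0$.

Laface and Ugaglia \cite{LU} conjectured that the speciality of a Cremona reduced system of $\PP^3$ always comes from lines through two base points and quadrics through nine (see Conjecture \ref{conj}). De Volder and Laface \cite{DL} settled the case of at most eight points, and Ballico, Brambilla, Caruso and Sala \cite{BBCS} that of multiplicities at most $5$. Brambilla, Dumitrescu and Postinghel \cite[Theorem 5.8]{BDP9} proved the conjecture for nine points of multiplicities at most $8$. Their proof combines a double degeneration of $\PP^3$, a double degeneration of $\PP^2$, results of \cite{BBCS,BDP}, and a \texttt{Macaulay2} verification of more than ninety systems. Another possible route is to restrict to the quadric and quote the theorem of Dumnicki and Jarnicki \cite{DJ} on plane systems with multiplicities at most $11$, but that theorem is also proved by computer.

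In this paper we prove the theorem of \cite{BDP9} by hand, and we assume no earlier result on non-speciality. The argument is organized by the integer $k=\sum m_i-4d$. Restriction to the quadric leads to a plane system with ten points, whose dimension we bound by the column heights of an explicit set of lattice points. For $k\le3$ the bound is sharp, however large the multiplicities are. For $k\ge4$ and $m_i\le8$ it shows that the plane system is empty. The only finite verification is Table \ref{table}, which consists of seven lists of at most six integers.

The tools have the following origins. Restriction to the quadric is the strategy of \cite{LU,DL,BDP9}, and placing points on a plane cubic is classical, see \cite{Ha}. The passage from plane curves to theta functions, and from these to monomials with a freely chosen slope, is the central idea of OpenAI's proof of Nagata's conjecture \cite{OA}. Our version is close to the accounts of Tevelev \cite{Te} and Matsumoto \cite{Ma}. Lemma \ref{columns} is a form of the reduction method of \cite{Du,DJ}; compare \cite[Lemma 1.1]{Te} and \cite[Proposition 2.4]{Ma}. Lemma \ref{block} may be viewed as a lattice analogue of the reflection theorem of Dionne and Roth \cite[\S8]{DR}; see also Petrakiev's degenerations to elliptic curves \cite{Pe}.

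What we add is that these tools give \emph{exact} dimensions in a range large enough for the theorem. Nagata's inequality alone does not suffice. For instance, we need the emptiness of $\LL_{2,15}(5^8,4,3)$, whose total multiplicity is $47<15\sqrt{10}$.

Section \ref{prelim} contains four elementary lemmas, and Section \ref{plane} treats plane systems with ten points. In Section \ref{space} we return to $\PP^3$ and recover the results of \cite{BDP9} on quasi-homogeneous and homogeneous systems. The main result, Theorem \ref{main}, is proved in Section \ref{LUsection}.

\section{Preliminaries}\label{prelim}

Unless stated otherwise, $\LL=\LL_{3,d}(m_1,\dots,m_9)$ satisfies the standing assumptions of \cite[Section 5]{BDP9}:
\begin{equation}\label{reduced}
d\ge m_1\ge\dots\ge m_9\ge0,\qquad m_1+m_2+m_3+m_4\le 2d.
\end{equation}
We call such a system \emph{Cremona reduced}, and we set
\[
k(\LL)=\sum_{i=1}^9m_i-4d,\qquad q(\LL)=(d+1)^2-\sum_{i=1}^9\binom{m_i+1}{2}.
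\]
For a plane system $\MM=\LL_{2,\delta}(\mu_1,\dots,\mu_{10})$ we set $k(\MM)=\sum\mu_i-3\delta$. We say that $\MM$ is \emph{standard} if the sum of any three of its multiplicities is at most $\delta$.

\subsection{Linear systems on the quadric}
Let $Q$ be the smooth quadric through the nine points. Let $\LL_Q$ be the space of all sections of $\mathcal O_Q(d)$ with multiplicity at least $m_i$ at $p_i$, and put
\[
\LL-Q=\LL_{3,d-2}((m_1-1)^+,\dots,(m_9-1)^+).
\]
Restriction to $Q$ gives
\begin{equation}\label{restriction}
\dim(\LL-Q)\le\dim(\LL)\le\dim(\LL-Q)+\dim(\LL_Q).
\end{equation}

\begin{lemma}\label{projection}
The space $\LL_Q$ has the same dimension as
\[
\MM=\LL_{2,2d-m_1}((d-m_1)^2,m_2,\dots,m_9),
\]
and $\vdim(\MM)=q(\LL)$, $k(\MM)=k(\LL)$. Moreover, there is a standard system with ten points and the same values of $\dim$, $\vdim$ and $k$.
\end{lemma}

\begin{proof}
Projection from $p_1$ identifies the blow-up of $Q$ at $p_1$ with the blow-up of $\PP^2$ at two points. Let $H$ be the class of a line and $A,B$ the two exceptional classes. The hyperplane class of $Q$ becomes $2H-A-B$, and the exceptional curve over $p_1$ becomes $H-A-B$. This identifies $\LL_Q$ with $\MM$, and the two numerical equalities follow by substitution.

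If $m_2+m_3\le d$, then $\MM$ is standard by \eqref{reduced}. Otherwise apply the quadratic transformation centred at points of multiplicities $m_2$, $m_3$ and $d-m_1$. It preserves the three invariants and gives
\[
\LL_{2,3d-m_1-m_2-m_3}(d-m_3,\,d-m_2,\,d-m_1,\,2d-m_1-m_2-m_3,\,m_4,\dots,m_9).
\]
Here the multiplicities are non-increasing and the first three add up to the degree.
\end{proof}

\subsection{Linear obstructions}
With the convention $\binom a3=0$ for $a<3$, put
\[
\ell(\LL)=\vdim(\LL)+\sum_{i<j}\binom{m_i+m_j-d+1}{3}.
\]
As in \cite[Remark 5.2]{BDP9}, the Cremona reduced system $\LL$ with $q(\LL)>0$ is \emph{linearly non-special} if $\dim(\LL)=\ell(\LL)$. The next lemma is a simple case of the theory in \cite{BDP}.

\begin{lemma}\label{lower}
We have $\dim(\LL)\ge\ell(\LL)$, with equality if $m_4=0$.
\end{lemma}

\begin{proof}
Take $p_1,p_2,p_3$ to be coordinate points. The condition at $p_i$ excludes the $\binom{m_i+2}3$ monomials divisible by $x_i^{d-m_i+1}$. Exactly $\binom{m_i+m_j-d+1}3$ monomials are excluded by both $p_i$ and $p_j$. None is excluded three times, because $m_1+m_2+m_3\le2d$. This proves the equality.

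Now add the points $p_j$, $j\ge4$, one at a time. By the same count, $p_j$ imposes $\binom{m_j+2}3-\binom{m_1+m_j-d+1}3$ conditions on $\LL_{3,d}(m_1)$, hence at most that many on any subspace. The remaining pairs contribute nothing to $\ell(\LL)$, since $m_2+m_4\le d$ by \eqref{reduced}.
\end{proof}

\subsection{Diagrams}
Fix an integer $\mu\ge0$. If $W$ is a finite-dimensional space of holomorphic functions of $(z,w)$ near $(1,1)$, let $\kappa(W)$ be the dimension of the subspace of functions vanishing to order at least $\mu$ at $(1,1)$.

A \emph{diagram} is a finite set $\Lambda$ of points $(x,j)\in\ZZ^2$. Its \emph{rows} are indexed by $j$ and its \emph{columns} by $x$. For $t\ge1$ let $\nu_t$ be the number of columns with at least $t$ points. The \emph{excess} of $\Lambda$ is
\[
\ex(\Lambda)=\sum_{t\ge1}\bigl(\nu_t-(\mu+1-t)^+\bigr)^+.
\]
We call $\Lambda$ \emph{small} if $\nu_t\le(\mu+1-t)^+$ for all $t$, and \emph{large} if $\nu_t\ge(\mu+1-t)^+$ for all $t$. Equivalently, the column heights, sorted in decreasing order, are termwise at most, respectively at least, $\mu,\mu-1,\dots,1,0,0,\dots$. Subsets of small diagrams are small, diagrams containing a large one are large, and
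\begin{equation}\label{excess}
\ex(\Lambda)=0\ \text{ if $\Lambda$ is small},\qquad
\ex(\Lambda)=|\Lambda|-\binom{\mu+1}2\ \text{ if $\Lambda$ is large}.
\end{equation}

\begin{lemma}\label{columns}
If $W$ is spanned by the monomials $z^xw^j$ with $(x,j)\in\Lambda$, then $\kappa(W)\le\ex(\Lambda)$.
\end{lemma}

\begin{proof}
By Vandermonde's determinant, the combinations of $n$ given Laurent monomials in one variable that vanish to order at least $b\ge0$ at $1$ form a space of dimension $(n-b)^+$.

Filter the functions counted by $\kappa(W)$ by their order along $w=1$. Suppose that such a function $\sum_x z^xg_x(w)$ is divisible by $(w-1)^{t-1}$. Then so is every $g_x$, and hence $g_x=0$ unless column $x$ has at least $t$ points. The coefficient of $(w-1)^{t-1}$ is therefore a combination of $\nu_t$ given powers of $z$, and it vanishes to order at least $(\mu+1-t)^+$ at $z=1$. So the dimension of this graded piece is at most the $t$-th summand of $\ex(\Lambda)$.
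\end{proof}

\begin{lemma}\label{block}
Let $(a_j)_{j\in\ZZ}$ be a non-increasing sequence of integers such that $a_{j+2}=a_j-1$. For integers $n,e\ge0$ put
\[
B(n,e)=\{(x,j):0\le j<n,\ a_j\le x<a_j+e\}.
\]
\begin{enumerate}
\item If $n+2e=2\mu+1$, then $B(n,e)$ is small.
\item If $n+2e\ge2\mu+1$ and $\min(n,2e)\ge\mu$, then $B(n,e)$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $\nu_t=0$ for $t>n$, so let $1\le t\le n$. Every column consists of consecutive points. Hence column $x$ has at least $t$ points exactly when $a_j\le x<a_{j+t-1}+e$ for some $0\le j\le n-t$. This implies
\begin{equation}\label{interval}
a_{n-t}\le x<a_{t-1}+e.
\end{equation}
The converse holds if $t\le2e$. Indeed, take the least $j\ge0$ with $a_j\le x$. Then either $j=0$, or $x<a_{j-1}=a_{j-1+2e}+e\le a_{j+t-1}+e$.

The difference of the two bounds in \eqref{interval} is at least $e+\lfloor(n+1)/2\rfloor-t$, with equality if $n$ is odd. Both claims follow.
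\end{proof}

\section{Linear systems with ten points in $\PP^2$}\label{plane}

Throughout this section $\MM=\LL_{2,\delta}(\mu_1,\dots,\mu_{10})$ with $\delta\ge0$, and
\[
k=k(\MM),\qquad \mu=\mu_{10},\qquad e=\mu-k=3\delta-\sum_{i=1}^9\mu_i.
\]
We shall prove the following two statements.

\begin{theorem}\label{empty}
Let $k\ge1$. If $\mu\le k$ or $\delta\le6k+2$, then $\MM$ is empty.
\end{theorem}

\begin{theorem}\label{nonspecial}
If $\MM$ is standard and $k\le3$, then $\MM$ is non-special. If in addition $k\le0$, then $\vdim(\MM)\ge0$.
\end{theorem}

\subsection{The degeneration}
Let $h$ be the Hilbert function of a plane cubic: $h(s)=3s$ for $s>0$, $h(0)=1$, and $h(s)=0$ for $s<0$. Given a real number $\eta$ and an integer $N\ge0$, put
\begin{gather*}
a_j=\lceil(\delta-3j)\eta\rceil,\qquad e_j=h(\delta-3j)-\sum_{i=1}^9(\mu_i-j)^+,\\
\Lambda=\{(x,j):0\le j<N,\ a_j\le x<a_j+e_j\},\\
\MM_N=\LL_{2,\delta-3N}((\mu_1-N)^+,\dots,(\mu_9-N)^+).
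\end{gather*}
Row $j$ of $\Lambda$ will account for the curves that contain exactly $j$ times a cubic through the first nine points. For $\eta=1/6$ the sequence $(a_j)$ is as in Lemma \ref{block}.

\begin{proposition}\label{key}
If at most two of $\mu_1,\dots,\mu_9$ exceed $N$, then for every $\eta$
\[
\dim(\MM)\le\dim(\MM_N)+\ex(\Lambda).
\]
\end{proposition}

\begin{proof}
Decreasing $\eta$ slightly does not change $\Lambda$, so we may assume that $\eta$ is irrational. By semicontinuity it is enough to find one position of ten distinct points for which the bound holds. We reach it from Lemma \ref{columns} by three small perturbations. Each time we use that a small perturbation of a matrix cannot increase the dimension of its kernel.

\smallskip
\emph{The nine points.} For $z_1,\dots,z_9\in\CC^*$, let $W^0$ be the span of the functions
\[
z^xw^j\prod_{i=1}^9(1-z/z_i)^{(\mu_i-j)^+},\qquad (x,j)\in\Lambda.
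\]
They tend to $z^xw^j$ as the $z_i$ tend to infinity. By Lemma \ref{columns} we can fix the $z_i$ so that $\kappa(W^0)\le\ex(\Lambda)$ and the numbers $1,z_1,\dots,z_9$ have distinct arguments.

\smallskip
\emph{The cubic.} For $0<\tau<1$ and $s\ge0$, let $R_s^\tau$ be the space of holomorphic functions on $\CC^*$ such that
\[
f(\tau z)=(\tau^{\eta}z^{-3})^sf(z),
\]
and put $R^\tau_s=0$ for $s<0$. On Laurent coefficients the equation reads $c_{x+3s}=\tau^{x-s\eta}c_x$. Thus $R^\tau_0=\CC$, and for $s>0$ a basis of $R_s^\tau$ is
\[
\sum_{n\in\ZZ}\tau^{\,n(x-s\eta)+3sn(n-1)/2}\,z^{x+3sn},\qquad x\in\ZZ,\quad 0<x-s\eta<3s.
\]
The exponent of $\tau$ is positive for $n\ne0$ and grows quadratically in $n$. Hence this series tends to $z^x$, locally uniformly, as $\tau\to0$. Accordingly, let $R^0_s$ be the span of the $z^x$ with $\lceil s\eta\rceil\le x<\lceil s\eta\rceil+h(s)$, and define
\[
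W^\tau=\bigoplus_{0\le j<N}w^j\,\{f\in R^\tau_{\delta-3j}:\ \ord_{z_i}f\ge\mu_i-j\ \text{ for }1\le i\le9\}.
\]
For $\tau=0$ this is the space $W^0$ above, by polynomial division. In the given bases, the conditions at the $z_i$ together with those at $(1,1)$ form a matrix of fixed size. It is continuous at $\tau=0$, and its kernel has dimension $\kappa(W^\tau)$. So we can fix $\tau>0$ with $\kappa(W^\tau)\le\ex(\Lambda)$.

The three-dimensional space $R_1^\tau$ is the space of sections of a line bundle, necessarily of degree $3$, on the elliptic curve $\CC^*/\tau^\ZZ$. A basis $\theta=(\theta_0,\theta_1,\theta_2)$ embeds this curve as a smooth plane cubic $G=0$. If $P$ is a form of degree $s$, then $P\circ\theta\in R_s^\tau$, and $P\circ\theta=0$ only if $G$ divides $P$. The points $p_i=[\theta(z_i)]$, $1\le i\le9$, are distinct and different from $[\theta(1)]$.

\smallskip
\emph{The tenth point.} Near $z=1$ choose a holomorphic vector $v(z)\in\CC^3$ with $\nabla G(\theta(z))\cdot v(z)=1$, and put $\Phi(z,w)=\theta(z)+wv(z)$. Then $[\Phi]$ is a local chart of $\PP^2$ near $(z,w)=(1,0)$, and $G\circ\Phi=w+O(w^2)$.

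Let $V$ be the space of forms of degree $\delta$ with multiplicity at least $\mu_i$ at $p_i$ for $i\le9$. Let $V_j\subset V$ consist of the multiples of $G^j$. We have $\dim(V_N)=\dim(\MM_N)$, because any two distinct points are in general position. For each $j<N$ lift a basis of $V_j/V_{j+1}$ to forms $F=G^jP$. All these forms together are a basis of a complement $U$ of $V_N$ in $V$.

Each $P$ has multiplicity at least $\mu_i-j$ at $p_i$. So the corresponding functions $w^jP(\theta(z))$ belong to $W^\tau$, and they are linearly independent by construction. Moreover
\[
\varepsilon^{-j}F(\Phi(z,\varepsilon w))\longrightarrow w^jP(\theta(z))\qquad(\varepsilon\to0),
\]
uniformly near $(1,1)$. Take $p_{10}=[\Phi(1,\varepsilon)]$ with $\varepsilon\ne0$ small. Then the forms in $U$ with multiplicity at least $\mu$ at $p_{10}$ span a space of dimension at most $\kappa(W^\tau)\le\ex(\Lambda)$. Since $U$ has codimension $\dim(\MM_N)$ in $V$, the bound follows.
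\end{proof}

\subsection{Proof of Theorem \ref{empty}}
Take $\eta=1/6$, and take $N$ larger than $\delta$ and all the $\mu_i$. Then $\MM_N=0$, so it suffices to show that $\Lambda$ is small. From $(\mu_i-j)^+\ge\mu_i-j$ we get
\[
e_j\le e\ \text{ if }3j<\delta,\qquad e_j\le\min(1,e+1)\ \text{ if }3j=\delta,
\]
and the rows with $3j>\delta$ are empty.

If $\mu\le k$, then $e\le0$. So either $\Lambda$ is empty, or it is one point and $\mu=k\ge1$. In both cases it is small. Otherwise $e\ge1$ and $\delta\le6k+2$, so that $\Lambda\subset B(2k+1,e)$. This diagram is small by Lemma \ref{block}(1), because $k+e=\mu$. \qed

\subsection{Proof of Theorem \ref{nonspecial}}
Order the multiplicities so that $\mu_1\ge\dots\ge\mu_{10}$, and write
\[
r=\mu_3,\qquad \mu_1=r+u_1,\qquad\mu_2=r+u_2,\qquad\delta=3r+\sigma.
\]
Since $\MM$ is standard, $\sigma\ge u_1+u_2$. Consequently
\begin{equation}\label{e}
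e=2\sigma+(\sigma-u_1-u_2)+\sum_{i=4}^9(r-\mu_i)
\end{equation}
is a sum of non-negative terms. From $h(s)\ge3s$ we also obtain
\begin{equation}\label{rows}
e_j\ge3\sigma-u_1-u_2\ge0\ \text{ for }j\le r,\qquad e_j\ge e\ \text{ for }j\le\mu.
\end{equation}

Take $N=r$ if $\sigma\ge2$, and $N=r+1$ if $\sigma\le1$. In the first case $\MM_N=\LL_{2,\sigma}(u_1,u_2)$, and its two points impose independent conditions, as they exclude disjoint sets of monomials. In the second case $\MM_N$ has negative degree and all its multiplicities are zero. In both cases, adding up the $e_j$ gives
\[
\dim(\MM_N)+|\Lambda|=\binom{\delta+2}2-\sum_{i=1}^9\binom{\mu_i+1}2.
\]
Proposition \ref{key} and \eqref{excess} now yield two criteria:
\begin{itemize}
\item if $\Lambda$ is large for some $\eta$, then $\dim(\MM)=\vdim(\MM)$;
\item if $\sigma\le1$ and $\Lambda$ is small for some $\eta$, then $\MM$ is empty.
\end{itemize}

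\smallskip
\emph{The case $e\ge k$}, that is, $2e\ge\mu$. Take $\eta=1/6$. If $2e>\mu$, then $\Lambda\supset B(\mu,e)$ by \eqref{rows}. If $2e=\mu$, then $e=k\le3$, so $\sigma\le1$ by \eqref{e}, and $\Lambda\supset B(\mu+1,e)$. Either way $\Lambda$ is large by Lemma \ref{block}(2), and $\dim(\MM)=\vdim(\MM)$. This case includes all systems with $k\le0$, which proves the second assertion of the theorem.

\smallskip
\emph{The case $e<k$.} If $e=0$, then $\MM$ is empty by Theorem \ref{empty}. Otherwise, as $k\le3$, the pair $(e,\mu)$ is $(1,3)$, $(1,4)$ or $(2,5)$. By \eqref{e} there are two possibilities. Either $\sigma=u_1=u_2=0$ and $\sum_{i=4}^9(r-\mu_i)=e$, or else $e=2$, $\sigma=u_1=1$ and $\mu_2=\dots=\mu_9=r$. Hence $\MM$ belongs to one of the five families in Table \ref{table}.

Index the rows of $\Lambda$ by $n=r-j=0,1,\dots,r$. Row $n$ starts at $\lceil(3n+\sigma)\eta\rceil$. For the values of $\eta$ in the table these starting points are
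\[
\begin{array}{ll}
0,1,1,1,2,2,2,2,3,3,\dots&\quad(\sigma=0,\ \eta=2/21),\\
0,1,1,2,2,3,3,3,4,\dots&\quad(\sigma=0,\ \eta=1/7),\\
1,1,1,2,2,3,3,4,\dots&\quad(\sigma=1,\ \eta=1/7).
\end{array}
\]
The row lengths are listed in the table; they equal $e$ for $n\ge2$. The column heights are read off from these data.

\begin{table}[ht]
\centering\small
\caption{The case $0<e<k\le3$. Column heights are listed from left to right.}\label{table}
\begin{tabular}{|l|c|c|c|l|l|}
\hline
$(\delta;\mu_1,\dots,\mu_{10})$&$\eta$&row lengths&$r$&heights&$\Lambda$ is\\
\hline
$(3r;r^8,r-1,3)$&$2/21$&$1,1,1,\dots$&$5$&$1,3,2$&small and large\\
\hline
$(3r;r^8,r-1,4)$&$2/21$&$1,1,1,\dots$&$9$&$1,3,4,2$&small and large\\
\hline
$(3r;r^7,(r-1)^2,5)$&$1/7$&$1,2,2,\dots$&$7$&$1,2,4,5,3$&small and large\\
\hline
$(3r;r^8,r-2,5)$&$1/7$&$1,1,2,\dots$&$7$&$1,2,3,5,3$&small\\
&&&$8$&$1,2,3,5,4,1$&large\\
\hline
$(3r+1;r+1,r^8,5)$&$1/7$&$2,2,2,\dots$&$6$&$3,5,4,2$&small\\
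&&&$7$&$3,5,4,3,1$&large\\
\hline
\end{tabular}
\end{table}

Within a family, neither the start nor the length of row $n$ depends on $r$. So passing from $r$ to $r+1$ just adds a row. The table therefore shows that $\Lambda$ is small or large for every $r$, and $\MM$ is non-special. \qed

\section{Linear systems in $\PP^3$}\label{space}

The results of Section \ref{plane} pass to $\PP^3$ by removing the quadric repeatedly.

\begin{proposition}\label{threefold}
Let $\LL$ be Cremona reduced with $k(\LL)\le3$.
\begin{enumerate}
\item If $q(\LL)\le0$, then $\dim(\LL)=\dim(\LL-Q)$.
\item If $q(\LL)\ge0$, then $\dim(\LL)=\ell(\LL)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{projection} and Theorem \ref{nonspecial} we have $\dim(\LL_Q)=q(\LL)^+$, so (1) follows from \eqref{restriction}. The same two results show that $q\ge0$ for every Cremona reduced system with $k\le0$.

We prove (2) by induction on $d$. By Lemma \ref{lower} we may assume $m_4\ge1$, and we need only show that $\dim(\LL)\le\ell(\LL)$. By \eqref{restriction},
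\[
\dim(\LL)\le\dim(\LL-Q)+q(\LL).
\]
If $d=m_1$, then $\LL-Q$ is empty. In this case $m_2+m_3\le d$, so
\[
\ell(\LL)=\binom{d+2}2-\sum_{i=2}^9\binom{m_i+1}2=q(\LL),
\]
and we are done.

If $d>m_1$, then $\LL-Q$ satisfies \eqref{reduced}. We check that it also satisfies the other hypotheses of (2). If $m_9=0$, then $k(\LL-Q)\le0$ by \eqref{reduced}. If $m_9>0$, then $k(\LL-Q)=k(\LL)-1$. So either $k(\LL-Q)\le0$, whence $q(\LL-Q)\ge0$, or else $0<k(\LL-Q)<k(\LL)\le3$ and
\[
q(\LL-Q)=q(\LL)+k(\LL)>0.
\]
By induction, $\dim(\LL-Q)=\ell(\LL-Q)$. Finally, removing $Q$ lowers $\vdim$ by $q(\LL)$ and does not change the terms $\binom{m_i+m_j-d+1}3$. Hence $\ell(\LL-Q)+q(\LL)=\ell(\LL)$.
\end{proof}

The rest of this section recovers Theorems 3.1, 4.1, 4.2 and 4.10 of \cite{BDP9}. It is not used in the proof of the main theorem.

\subsection{Quasi-homogeneous systems of degree $2m$}

\begin{corollary}\label{quasi}
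Let $1\le a\le m$ and $\LL=\LL_{3,2m}(m^8,a)$. Then $Q$ is a fixed component of $\LL$ of multiplicity exactly $a$, the residual system is non-special, and
\[
\dim(\LL)=m-a+1,\qquad\dim(\LL)-\vdim(\LL)=\binom{a+1}3+\binom a2.
\]
\end{corollary}

\begin{proof}
The associated plane system $\LL_{2,3m}(m^9,a)$ has $k=\mu=a$, so it is empty by Theorem \ref{empty}. Thus $Q$ splits off $a$ times, leaving $\LL_{3,2n}(n^8)$ with $n=m-a$. This system has $k=0$ and $q=1$, so its dimension is $\ell=\vdim=n+1$ by Proposition \ref{threefold}. It contains the $n$-th power of a second quadric through the eight points, so $Q$ does not split off again. Lastly, $\vdim(\LL)=m+1-\binom{a+2}3$.
\end{proof}

\subsection{Homogeneous systems}

\begin{corollary}\label{baselocus}
Let $\alpha\ge1$ and $3m+2\ge26\alpha$; this holds in particular if $m>9\alpha$. Then $\LL_{2,3m+2\alpha}((m+\alpha)^2,m^8)$ is empty, and $Q$ lies in the base locus of every system $\LL_{3,2m+\alpha}(m^9,m_{10},\dots,m_s)$.
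\end{corollary}

\begin{proof}
Here $k=m-4\alpha\ge1$, and the hypothesis says that $3m+2\alpha\le6k+2$. Apply Theorem \ref{empty} and Lemma \ref{projection}. Further base points only cut out a subsystem.
\end{proof}

\begin{corollary}\label{homogeneous}
The system $\LL_{3,2m+1}(m^9)$ is special if and only if $m\ge9$. Its dimension is the virtual one for $m\le8$. For $m\ge7$ its dimension is $60$, and $Q$ lies in its base locus with multiplicity exactly $m-7$.
\end{corollary}

\begin{proof}
We have $k=m-4$ and $q=(m+1)(8-m)/2$, and $q$ is the increase of $\vdim$ from $m-1$ to $m$. For $m\le7$, Proposition \ref{threefold} gives $\dim=\ell=\vdim$. This equals $56$ for $m=6$ and $60$ for $m=7$, so $Q$ is not fixed for $m=7$. For $m\ge8$ the quadric splits off by Corollary \ref{baselocus}, and the dimension stays $60$. The virtual dimension is $60$ for $m=8$ and smaller afterwards.
\end{proof}

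\section{The Laface--Ugaglia Conjecture for nine points of multiplicity at most $8$}\label{LUsection}

For nine points, the conjecture takes the following form \cite[Conjecture 5.1 and Remark 5.2]{BDP9}.

\begin{conjecture}[Laface--Ugaglia]\label{conj}
Let $\LL=\LL_{3,d}(m_1,\dots,m_9)$ be Cremona reduced. Then $\dim(\LL)=\dim(\LL-Q)$ if $q(\LL)\le0$, and $\dim(\LL)=\ell(\LL)$ if $q(\LL)>0$.
\end{conjecture}

A Cremona reduced system $\LL_{3,d}(m^9)$ has $d\ge2m$. So Corollaries \ref{quasi} and \ref{homogeneous} prove the conjecture for all homogeneous systems with $d\le2m+1$. We come to the main result.

\begin{theorem}\label{main}
Conjecture \ref{conj} holds if $\sum m_i\le4d+3$, and also if $2d-m_1\le26$. In particular it holds in every degree when all the multiplicities are at most $8$.
\end{theorem}

\begin{proof}
Put $k=k(\LL)$. The case $k\le3$ is Proposition \ref{threefold}, so let $k\ge4$.

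If $2d-m_1\le26$, then $2d-m_1\le6k+2$, and $\LL_Q$ is empty by Lemma \ref{projection} and Theorem \ref{empty}. Therefore $q(\LL)\le\dim(\LL_Q)=0$, and $\dim(\LL)=\dim(\LL-Q)$ by \eqref{restriction}, as the conjecture asserts.

It remains to note that $k\ge4$ implies $4d\le9m_1-4$. If $m_1\le8$, this gives $2d-m_1\le(7m_1-4)/2\le26$.
\end{proof}

\subsection{Further questions}
Proposition \ref{key} holds for every $k$, and the proof of Proposition \ref{threefold} uses the bound $k\le3$ only through Theorem \ref{nonspecial}. An extension of that theorem to larger $k$ would therefore give new cases of Conjecture \ref{conj}. We do not know how far column counts alone can go, and we make no claim about the conjecture for nine points in general.

\end{document}
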